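\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\f{\frac}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Integrable viscous systems, Temple's class\\ and the Cole--Hopf transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, to all orders and for any number $n$ of components, the integrable deformations of strictly hyperbolic systems of hydrodynamic type in which every characteristic family has non-zero viscosity. A single non-resonant symmetry forces such a deformation to be Miura equivalent to an explicit system of conservation laws, which is built from $n$ curves and solved by a Cole--Hopf formula. It follows that a system of conservation laws has an integrable viscous deformation in conservation form if and only if it is genuinely nonlinear and of Temple class, and that these deformations are then parameterized by $n$ functions of one variable. We also determine all the classes that contain a system of finite order: they come from unions of rational normal curves. Finally, we explain the exceptional values of the parameter found by Arsie and Lorenzoni for the Coxeter groups of rank $2$, and we show that their second order deformations for $B_2$ are in general obstructed at these values.
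\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the class of evolutionary systems
\begin{equation}\label{sys}
u^i_t=A^i_j(u)u^j_x+\epsilon\left(B^i_j(u)u^j_{xx}+B^i_{jk}(u)u^j_xu^k_x\right)+\epsilon^2\left(C^i_j(u)u^j_{xxx}+\dots\right)+\dots,
\end{equation}
with $i=1,\dots,n$. The coefficient of $\epsilon^s$ is a homogeneous differential polynomial of degree $s+1$, and the series may be infinite. We assume that the system is \emph{strictly hyperbolic}, meaning that the eigenvalues $\lambda_1,\dots,\lambda_n$ of $A$ are distinct. Following Arsie and Lorenzoni \cite{AL}, we call \eqref{sys} \emph{integrable} when two conditions hold.
\begin{enumerate}
\item The limit $\epsilon=0$ has Riemann invariants and is semi-Hamiltonian \cite{Ts}.
\item Each flow of hydrodynamic type commuting with this limit is the leading term of a series of the form \eqref{sys} commuting with the full system.
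\end{enumerate}
The problem is to classify integrable systems up to Miura transformations
\begin{equation}\label{miura}
u\mapsto\Phi=\Phi_0(u)+\epsilon\Phi_1(u,u_x)+\epsilon^2\Phi_2(u,u_x,u_{xx})+\dots,\qquad\deg\Phi_s=s,
\end{equation}
where $\Phi_0$ is invertible. The eigenvalues
\[
\lambda_i(u)+\mu_i(u)p+\nu_i(u)p^2+\dots
\]
of the \emph{Miura matrix} $M(u,p)=A+Bp+Cp^2+\dots$ behave as scalars under \eqref{miura}. They are the \emph{Miura invariants} of \cite{AL}. The coefficient $\mu_i$ is the $i$-th diagonal entry of $B$ in an eigenbasis of $A$, that is, the viscosity of the $i$-th characteristic family. We say that \eqref{sys} is \emph{viscous} if no $\mu_i$ vanishes.

For semisimple bi-Hamiltonian structures the classification problem is solved: the deformations correspond to $n$ functions of one variable, the central invariants \cite{DLZ,CPS}. Outside that setting, the results closest to ours are the following.
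\begin{itemize}
\item For $n=1$, computations at low order led to conjectural classifications of viscous equations \cite{LZ} and of viscous conservation laws \cite{ALM}. In the latter case the only parameter should be the \emph{viscous central invariant}. Recent progress on the scalar problem \cite{BR,HI} concerns the dispersive case $\mu=0$.
\item For $n=2$, the deformations of the hierarchies associated with $B_2$ and $I_2(m)$ were computed up to $\epsilon^2$ in \cite{AL}. Viscous terms appeared only at isolated values of a parameter, and the authors suspected that integrable viscous systems are rare. They asked whether obstructions occur at higher orders, and which functional parameters make the series truncate.
\item Deformations to all orders of the principal hierarchy of any semisimple flat $F$-manifold were constructed in \cite{ABLR}. They are even in $\epsilon$, so their viscosities vanish.
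\item The symmetry approach has classified scalar equations of second order \cite{Sv1}, several classes of two-component systems \cite{MSY,SW2,MNW}, and multi-component systems of a prescribed polynomial shape \cite{Sv2}. Linearizable hierarchies of energy-dependent Burgers type were found in \cite{MAS,HSS}.
\end{itemize}

Here we solve the classification problem for viscous systems, with no restriction on $n$ or on the order. The results can be summarized as follows.
\begin{enumerate}
\item \emph{Linearization} (Theorem \ref{main}). A viscous system with one non-resonant symmetry is integrable. Every integrable viscous system is Miura equivalent to an explicit system of conservation laws, determined by $n$ curves $z\mapsto(a(z),\ell(z),b(z))\in\C\times\C^n\times\C$, $z\in\Gamma_i$. The general solution of the latter is $u=W_x$, where $W$ is found from
\begin{equation}\label{CH}
\int_{\Gamma_i}\exp\left(\f{x\,a(z)+t\,b(z)-\ell(z)\cdot W}{\epsilon}\right)d\varrho(z)=1,\qquad i=1,\dots,n.
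\end{equation}
The precise meaning of this formula is given in Proposition \ref{CHprop}.
\item \emph{Existence and moduli} (Theorem \ref{temple}). A system $u_t=f(u)_x$ has an integrable viscous deformation in conservation form if and only if it is genuinely nonlinear and of Temple class. The deformations are then classified by $n$ arbitrary non-vanishing functions of one variable; see Table \ref{tab}.
\item \emph{Truncation} (Theorem \ref{trunc}). An integrable viscous system is Miura equivalent to a system of finite order if and only if the arcs $(a,\ell)(\Gamma_i)$ can be grouped into rational normal curves, a curve of degree $d$ carrying $d$ arcs, with $b$ polynomial in $(a,\ell)$ on each curve.
\item \emph{Obstructions} (Proposition \ref{one}). In an integrable system of conservation laws, any single viscous family has straight rarefaction curves, and its viscosity determines the next coefficient $\nu_i$. This accounts for the exceptional parameters of \cite{AL}, and shows that obstructions do occur there.
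\end{enumerate}

\begin{table}[h]
\begin{center}
\begin{tabular}{|p{38mm}|p{48mm}|p{48mm}|}
\hline
 & {\bf Bi-Hamiltonian structures} \cite{DLZ,CPS} & {\bf Viscous conservation laws}\\
\hline
Limit $\epsilon=0$ & semisimple Poisson pencil & genuinely nonlinear Temple system\\
\hline
Complete invariants & $n$ functions of one variable & $n$ functions of one variable\\
\hline
They appear at order & $\epsilon^2$ & $\epsilon$\\
\hline
\end{tabular}
\end{center}
\caption{\footnotesize The bi-Hamiltonian and the viscous classification.}\label{tab}
\end{table}

Two ideas come from earlier work. Comparing commuting flows through the common factors of their symbols is the method of Sanders and Wang \cite{SW}. The linear equation \eqref{xi}, on which our construction rests, extends to arbitrary curves the first order differential constraint of Mart\'inez Alonso and Shabat \cite{MAS}.

The plan is as follows. Section \ref{s2} relates the Miura invariants of two commuting flows. In Section \ref{s3} we construct and solve the viscous deformations of Temple systems, and in Section \ref{s4} we prove that there are no other integrable viscous systems. Section \ref{s5} treats truncated systems, Section \ref{s6} the Coxeter examples, and Section \ref{s7} contains some conclusions.

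\section{Miura invariants of commuting flows}\label{s2}

All statements are local near a base point, which we place at $u=0$. The coefficients in \eqref{sys} and \eqref{miura} are holomorphic on a neighbourhood $U$ of $0$ that does not depend on the power of $\epsilon$. We may shrink $U$ finitely many times. No convergence in $\epsilon$ is required. The word \emph{formal} is reserved for objects whose coefficients lie in $\C[[u]]$.

A \emph{flow} $u_t=X=\sum\epsilon^sX_s$ is a series of the form \eqref{sys}. It is \emph{conservative} if $X$ is a total $x$-derivative. A \emph{symmetry} of $X$ is a flow $u_\tau=Y$ commuting with it, and we mark the quantities attached to $Y$ with a tilde. The flow $X$ is always strictly hyperbolic, but $Y$ need not be.

We write $R_i$ for the eigenvector fields of $A$. Their integral curves are the \emph{rarefaction curves}, and the $i$-th family is \emph{genuinely nonlinear} if $R_i(\lambda_i)\ne0$. In Riemann invariants $r^i$, with $\d_i=\d/\d r^i$, the symmetries of hydrodynamic type of $X_0$ are the flows $r^i_\tau=\tilde\lambda_ir^i_x$ such that
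\begin{equation}\label{tsarev}
\d_j\tilde\lambda_i=G_{ij}(\tilde\lambda_j-\tilde\lambda_i),\qquad G_{ij}=\f{\d_j\lambda_i}{\lambda_j-\lambda_i},\qquad i\ne j.
\end{equation}
We use two classical facts. For a semi-Hamiltonian system, \eqref{tsarev} has a solution with each $\tilde\lambda_i$ prescribed arbitrarily on the $i$-th rarefaction curve through $0$ \cite{Ts}. A strictly hyperbolic system of conservation laws with Riemann invariants is semi-Hamiltonian \cite{Se}.

\subsection{Dispersion relations and symbols}

The eigenvalues of $pM(u,p)$ are denoted by
\[
\omega_i(u,p)=\lambda_ip+\mu_ip^2+\nu_ip^3+\dots
\]
and called \emph{dispersion relations}. Linearizing $[X,Y]=0$ at a constant solution gives $M\tilde M=\tilde MM$. Hence a single matrix series $S(u,p)$, with columns $R_i+O(p)$, diagonalizes both Miura matrices, and this labels the $\tilde\omega_i$. A Miura transformation conjugates $M$ and $\tilde M$ by the symbol of its linearization at a constant. So $\omega_i$ and $\tilde\omega_i$ transform as scalars under $\Phi_0$ \cite[Theorem 2.2]{AL}.

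Expand $\epsilon X$ at $u=0$ in monomials in the variables $u^j_{(s)}=\d_x^su^j$, $s\ge0$. The \emph{length} of a monomial is its number of factors. The terms of length $m$ are encoded by their \emph{symbols} $X^i_J\in\C[[k_1,\dots,k_m]]$, where $J=(j_1,\dots,j_m)$. By definition, $X^i_J$ is the coefficient of $c_1\cdots c_m$ in the value of $\epsilon X^i$ at $x=0$ on the function $u=\sum_sc_se^{k_sx/\epsilon}{\bf e}_{j_s}$, where ${\bf e}_1,\dots,{\bf e}_n$ is the standard basis.

Symbols of Miura transformations are defined in the same way, without the factor $\epsilon$. Every family of power series that is invariant under simultaneous permutations of the $j_s$ and the $k_s$ is the symbol of a term of length $m$. This term is a total derivative if and only if the series are divisible by $k_1+\dots+k_m$.

We call the variables \emph{adapted} if $M(0,p)$ is diagonal. To reach adapted variables, make a linear change such that $R_i(0)={\bf e}_i$, and then apply $u\mapsto S(0,\epsilon\d_x)^{-1}u$. The second transformation has the form $u+\epsilon\d_x(\dots)$, and such transformations preserve conservative flows. In adapted variables put
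\[
\Delta^i_J=\omega_i(0,k_1+\dots+k_m)-\sum_{s=1}^m\omega_{j_s}(0,k_s),
\]
and define $\tilde\Delta^i_J$ likewise. Up to sign, the bracket with the linear part of $\epsilon X$ multiplies symbols by $\Delta^i_J$. Therefore the part of length $m\geq2$ of $[X,Y]=0$ reads
\begin{equation}\label{comm}
\Delta^i_JY^i_J-\tilde\Delta^i_JX^i_J=\text{brackets of the terms of lengths }2,\dots,m-1,
\end{equation}
with zero right-hand side for $m=2$. For the same reason, a transformation $u\mapsto u+Z$ with $Z$ of length $m$ preserves the shorter terms and acts by
\begin{equation}\label{act}
X^i_J\mapsto X^i_J-\Delta^i_JZ^i_J,\qquad Y^i_J\mapsto Y^i_J-\tilde\Delta^i_JZ^i_J.
\end{equation}
Finally, $X^i_{ij}(p,0)$ is the derivative of $pM^i_i$ with respect to $u^j$ at $0$. Since we can take $S(0,p)=1$ in adapted variables,
\begin{equation}\label{zero}
X^i_{ij}(p,0)=\f{\d\omega_i}{\d u^j}(0,p),\qquad Y^i_{ij}(p,0)=\f{\d\tilde\omega_i}{\d u^j}(0,p).
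\end{equation}

\begin{lemma}\label{wave}
Fix $i$, omit it from the notation, and let a prime denote the derivative along $R_i$. For every symmetry we have on $U$
\begin{equation}\label{waveeq}
\lambda'\tilde\mu=\tilde\lambda'\mu,\qquad3\lambda'\tilde\nu+2\mu'\tilde\mu=3\tilde\lambda'\nu+2\tilde\mu'\mu.
\end{equation}
\end{lemma}
\begin{proof}
Any point of $U$ can serve as base point. Take $J=(i,i)$ in \eqref{comm}, divide by $k_2$, and set $k_2=0$, $k_1=p$. By \eqref{zero} we get $(\d_p\omega-\lambda)\tilde\omega'=(\d_p\tilde\omega-\tilde\lambda)\omega'$. Now compare the coefficients of $p^2$ and $p^3$.
\end{proof}

\subsection{Non-resonant symmetries}

A \emph{shift} of $Y$ is a symmetry $Y-\alpha_1X-\alpha_0u_x$ with constant $\alpha_0,\alpha_1$.

\begin{definition}
The symmetry $Y$ is \emph{non-resonant} if for each of its shifts the orders of vanishing at $0$ of the functions $\tilde\lambda_i$, each taken along the $i$-th rarefaction curve, add up to at most $2$.
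\end{definition}

This condition involves only the limits $\epsilon=0$. The functions $(\lambda_i,\tilde\lambda_i)$ map the $n$ rarefaction curves through $0$ to $n$ plane arcs, and we ask that no line meet these arcs at their base points with total multiplicity $3$ or more.

\begin{lemma}\label{nonres}
Suppose that $\mu_i(0)\ne0$.
\begin{enumerate}
\item If $\tilde\omega_i(0,p)=O(p^{e+1})$ with $e\le3$, then $\tilde\lambda_i$ vanishes at $0$ to order at least $e$ along the $i$-th rarefaction curve.
\item If $X$ is integrable or has a non-resonant symmetry, then the $i$-th family is genuinely nonlinear.
\end{enumerate}
Moreover, an integrable viscous system has a non-resonant symmetry.
\end{lemma}
\begin{proof}
In part 1 the case $e=1$ is trivial, and the case $e=2$ follows from the first equation in \eqref{waveeq}. If $e=3$, the second equation gives $\tilde\mu'(0)=0$, and the derivative of the first one then gives $\tilde\lambda''(0)=0$.

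For part 2, suppose that $\lambda'(0)=0$. Then every symmetry has $\tilde\lambda'(0)=0$, so some solutions of \eqref{tsarev} do not extend and $X$ is not integrable. Also, every symmetry has a shift with $\tilde\lambda(0)=\tilde\mu(0)=0$. For this shift $\tilde\lambda'=\lambda'\tilde\mu/\mu$ vanishes to second order, so the symmetry is resonant.

If $X$ is integrable and viscous, choose $Y$ with $\tilde\lambda_i=\lambda_i^2$ on the $i$-th rarefaction curve, for all $i$. By part 2 the $n$ arcs are immersed arcs of one parabola, with distinct base points. Hence $Y$ is non-resonant.
\end{proof}

By part 1, a non-resonant symmetry of a viscous system satisfies
\begin{equation}\label{N}
\sum_{i=1}^n{\rm ord}_{p=0}\,\f{\tilde\omega_i(0,p)}{p}\le2\qquad\text{for every shift of }Y.
\end{equation}

\section{Temple systems and their viscous deformations}\label{s3}

\subsection{Temple systems}

A system $u_t=f(u)_x$ is of \emph{Temple class} if it has Riemann invariants whose level sets are pieces of affine hyperplanes \cite{Te}. We recall the description of these systems by families of hyperplanes (compare \cite{AF}).

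\begin{definition}
A \emph{spectral datum} consists of a disjoint union $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_n$ of small discs with centres $q_i$, and of holomorphic functions $a$, $\ell=(\ell_1,\dots,\ell_n)$, $b$ on $\Gamma$. We require that $a$ have a simple zero at each $q_i$, and that $\ell(q_1),\dots,\ell(q_n)$ be linearly independent.
\end{definition}

For $u$ near $0$ the function
\[
\kappa(z,u)=a(z)-\ell(z)\cdot u
\]
has exactly one zero $r^i(u)$ in $\Gamma_i$, and this zero is simple. Define $f(u)$ by the $n$ linear equations $\ell(r^i)\cdot f=b(r^i)$, and put
\[
\beta(z,u)=b(z)-\ell(z)\cdot f(u).
\]
Differentiating $\kappa(r^i,u)=\beta(r^i,u)=0$ gives
\begin{equation}\label{dr}
\ell(r^i)\cdot du=\kappa_z\,dr^i,\qquad\ell(r^i)\cdot df=\beta_z\,dr^i.
\end{equation}
Thus the $r^i$ are Riemann invariants of $u_t=f(u)_x$, and the system is of Temple class.

Conversely, given a Temple system, write the hyperplane $r^i=z$ as $\ell(z)\cdot u=a(z)$. For $j\ne i$ we have $\d_j(\ell(r^i)\cdot f)=\lambda_j\,\ell(r^i)\cdot\d_ju=0$, so $\ell(r^i)\cdot f$ is a function $b(r^i)$. The flux $f$ therefore comes from a spectral datum. This datum is unique up to reparameterization and \emph{multiplication of $(a,\ell,b)$ by a non-vanishing function on $\Gamma$}. The deformation constructed below will depend on this factor.

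Suppose that the system is strictly hyperbolic. The closedness of $df=\sum\lambda_i\d_iu\,dr^i$ means that $\d_i\d_ju=G_{ij}\d_iu+G_{ji}\d_ju$ for $i\ne j$. Hence, for any functions $\zeta_i$,
\begin{equation}\label{closed}
\d_j(\zeta_i\d_iu)-\d_i(\zeta_j\d_ju)=g_{ij}\d_iu-g_{ji}\d_ju,\qquad g_{ij}:=\d_j\zeta_i-G_{ij}(\zeta_j-\zeta_i).
\end{equation}
By \eqref{tsarev}, every symmetry of hydrodynamic type is then conservative. It has the same Riemann invariants, so it comes from a datum $(a,\ell,\tilde b)$ with the same $a$ and $\ell$.

\subsection{The deformed hierarchy}

A \emph{gauge} is a pair $(H,\sigma)$. Here $H$ is an $n$-dimensional space of holomorphic functions on $\Gamma$ on which evaluation at $q_1,\dots,q_n$ is an isomorphism, and $\sigma(h)=\sum_iw_ih(q_i)$ is a linear form on $H$ with all $w_i\ne0$. In the \emph{standard gauge}, $H$ consists of the locally constant functions and $w_i=1$. Other gauges are needed only in Section \ref{s5}.

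Let $\cA$ and $\cB$ be the rings of polynomials in the $u^j_{(s)}$, $s\ge1$, with coefficients holomorphic on $U$ and on $\Gamma\times U$ respectively. Interpolation at the zeros of $\kappa$ shows that each $g\in\cB$ has a unique decomposition
\[
g=\pi g+\kappa\,\delta g,\qquad\pi g\in H\otimes\cA,\quad\delta g\in\cB.
\]
The maps $\pi$ and $\delta$ are $\cA$-linear. Let $D$ be $\d_x$ or the derivative along a flow, acting trivially on $z$. If $\eta:\cB[[\epsilon]]\to\cA[[\epsilon]]$ is $\cA[[\epsilon]]$-linear, then so is
\[
(D\eta)(g):=D(\eta(g))-\eta(Dg).
\]

\begin{lemma}\label{xilemma}
For every linear form $\sigma:H\to\C$ there is a unique $\cA[[\epsilon]]$-linear map $\xi=\sum\epsilon^s\xi_s:\cB[[\epsilon]]\to\cA[[\epsilon]]$ such that
\begin{equation}\label{xi}
\xi|_H=\sigma,\qquad\epsilon(\d_x\xi)(g)=\xi(\kappa g)\quad\text{for all }g.
\end{equation}
The map $\xi_s$ raises the differential degree by $s$.
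\end{lemma}
\begin{proof}
Since $\cB=(H\otimes\cA)\oplus\kappa\cB$, the conditions \eqref{xi} are equivalent to the recursion
\begin{equation}\label{rec}
\xi_0=\sigma\circ\pi,\qquad\xi_{s+1}=(\d_x\xi_s)\circ\delta,
\end{equation}
where $\sigma$ is extended $\cA$-linearly.
\end{proof}

Fix a gauge. The pairing $\langle h,v\rangle=\xi_0(h\,\ell\cdot v)$ between $H$ and $\C^n$ is non-degenerate, because at $u=0$ it equals $\sum_iw_ih(q_i)\,\ell(q_i)\cdot v$. So there is a unique vector $F\in\cA[[\epsilon]]^n$ with
\begin{equation}\label{flux}
\xi(h\ell)\cdot F=\xi(hb)\qquad\text{for all }h\in H.
\end{equation}
Its coefficient of $\epsilon^s$ has degree $s$, and $F=f+O(\epsilon)$. We define the flow
\[
X_b=\d_xF.
\]
For example, if $n=1$ and $(a,\ell,b)=(z,1,z^2)$, then $F=u^2+\epsilon u_x$, and we get the Burgers equation.

\begin{theorem}\label{model}
Fix $a$, $\ell$ and a gauge. The flows $X_b$ commute with each other, and those that are strictly hyperbolic are integrable. The dispersion relations of $X_b$ do not depend on the gauge, and are given by
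\begin{equation}\label{disp}
\omega_i\big(u,\kappa(z,u)\big)=\beta(z,u)\qquad\text{for }z\text{ near }r^i(u).
\end{equation}
\end{theorem}
\begin{proof}
Let $\d_t$ be the derivative along $X_b$ and put $\hat\beta=b-\ell\cdot F$. Let functions act on linear maps by $(\kappa\eta)(g)=\eta(\kappa g)$. The operators $\epsilon\d_x-\kappa$ and $\epsilon\d_t-\hat\beta$ commute, because $\d_t\kappa=\d_x\hat\beta$. Hence $\eta=(\epsilon\d_t-\hat\beta)\xi$ is annihilated by $\epsilon\d_x-\kappa$. It vanishes on $H$ by \eqref{flux}. Lemma \ref{xilemma} with $\sigma=0$ gives $\eta=0$, that is,
\[
\epsilon(\d_t\xi)(g)=\xi(\hat\beta g).
\]
Now take a second function $\tilde b$, with flux $\tilde F$ and time $\tau$. Applying $\epsilon\d_t$ to the identity $\xi(h(\tilde b-\ell\cdot\tilde F))=0$, we find
\begin{equation}\label{symm}
\epsilon\,\xi(h\ell)\cdot\d_t\tilde F=\xi\big(h\,(b-\ell\cdot F)(\tilde b-\ell\cdot\tilde F)\big).
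\end{equation}
The right-hand side is symmetric in $b$ and $\tilde b$. So $\d_t\tilde F=\d_\tau F$, and the flows commute. Integrability follows, since every symmetry of hydrodynamic type comes from some $\tilde b$.

To find the Miura matrix we compute modulo $\cJ^2$, where $\cJ$ is the ideal generated by the $u^j_{(s)}$ with $s\ge1$. Note that $\xi(\kappa g)\in\cJ$ for all $g$, and $\xi(\kappa h)=0$ for $h\in H$. In particular $\tilde b=a$ has flux $\tilde F=u$. Since $F-f\in\cJ$, equation \eqref{symm} gives
\begin{equation}\label{lin}
\langle h,\epsilon u_t\rangle\equiv\xi(h\kappa\beta).
\end{equation}
For $s\ge2$ we have $\d_x(\kappa^sg)\in\kappa\cJ\cB$, so \eqref{xi} gives $\xi(\kappa^{s+1}g)\equiv\epsilon\d_x(\xi(\kappa^sg))$. It also gives $\xi(\kappa^2h)=\epsilon\,\xi(h\ell)\cdot u_x$. Hence
\[
\xi(\kappa^{s+1}h)\equiv\epsilon^s\langle h,u_{(s)}\rangle,\qquad\xi(\kappa^{s+1}g)\equiv O(\epsilon^{s})\qquad(s\geq1).
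\]
Repeated division by $\kappa$ produces an expansion $h\beta=\sum_{s\ge1}\kappa^sT_sh$ with $T_s(u)\in{\rm End}\,H$. Substituting it in \eqref{lin}, we see that $pM(u,p)$ is the adjoint of $T(p)=\sum p^sT_s$.

Let $z_i(p)$ be the solution of $\kappa(z,u)=p$ near $r^i$. The expansion says that
\[
(T(p)h)(z_i(p))=\beta(z_i(p),u)\,h(z_i(p)).
\]
So the evaluations at the points $z_i(p)$ form an eigenbasis of the adjoint. This basis is the same for all $b$, and the eigenvalues are $\beta(z_i(p),u)$. This proves \eqref{disp}.
\end{proof}

Everything so far in this section also holds for \emph{formal} data, in which $a,\ell,b$ are power series at the points $q_i$. The flows are then formal.

The datum can be read off from the dispersion relations. Differentiating \eqref{disp} along $R_j$ at fixed $z$, we obtain
\begin{equation}\label{ell}
R_j(\omega_i)=(\d_p\omega_i-\lambda_j)\;\ell(z_i(p))\cdot R_j.
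\end{equation}
For $j=i$ the coefficient of $p$ gives
\begin{equation}\label{visc}
R_i(\lambda_i)=2\mu_i\;\ell(r^i)\cdot R_i.
\end{equation}
Thus $X_b$ is viscous if and only if all families are genuinely nonlinear.

Motivated by \eqref{ell}, we attach to \emph{any} viscous system the series of $1$-forms
\begin{equation}\label{theta}
\theta_i(p)=\theta_i^0+p\,\theta_i^1+\dots,\qquad\theta_i(p)(R_j)=\f{R_j(\omega_i)}{\d_p\omega_i-\lambda_j}.
\end{equation}
The quotient is a power series in $p$, also for $j=i$, because $\mu_i\neq0$. Under a Miura transformation the $\theta_i$ transform as $1$-forms under $\Phi_0$. We have $\theta^0_i(R_j)=\delta_{ij}R_i(\lambda_i)/(2\mu_i)$, so the $\theta_i^0$ form a coframe when all families are genuinely nonlinear. For $X_b$, equations \eqref{ell} and \eqref{dr} give
\begin{equation}\label{conn}
\theta_i^0=\ell(r^i)\cdot du,\qquad\nabla_v\theta^0_i=\theta_i^0(v)\,\theta_i^1,
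\end{equation}
where $\nabla$ is the flat connection for which the coordinates $u$ are affine.

\subsection{The Cole--Hopf formula}

In \eqref{CH} take $d\varrho=\epsilon^{-1/2}\rho(z,\epsilon)e^{-\varphi(z)/\epsilon}dz$, with $\rho$ a power series in $\epsilon$. We read each integral as its saddle point expansion at a non-degenerate critical point with critical value $0$. Such an expansion is a power series in $\epsilon$. Its leading term is a non-zero multiple of the amplitude at the critical point, and it can be differentiated under the integral sign.

\begin{proposition}\label{CHprop}
Use the standard gauge. If $W=\sum\epsilon^sW_s(x,t)$ solves \eqref{CH} and $\d_xW_0\in U$, then $u=W_x$ solves $u_t=X_b$. Locally, every solution $u=\sum\epsilon^su_s(x,t)$ with holomorphic coefficients and $\d_xr^i(u_0)\ne0$ for all $i$ arises in this way.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the exponential in \eqref{CH}, and put $\hat\xi(g)=\int_\Gamma g\,\mathcal E\,d\varrho$, with $g$ evaluated on $u=W_x$. Then $\hat\xi$ satisfies \eqref{xi}. By the recursion \eqref{rec}, it equals $\xi$ evaluated on $u$. Differentiating \eqref{CH} in $t$ now gives $\xi(h\ell)\cdot W_t=\xi(hb)$, so $W_t=F$.

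Conversely, let $W$ be a potential of the given solution, with $W_x=u$ and $W_t=F$. On $\Gamma_i$ let $y(z)$ be the local inverse of $x\mapsto r^i(u_0(x,0))$, and put $\varphi=ya-\ell\cdot W_0(y,0)$. At $t=0$ the phase is
\[
xa-\ell\cdot W_0-\varphi=\int_{y(z)}^x\kappa(z,u_0(s,0))\,ds,
\]
which is $(x-y(z))^2$ times a non-vanishing function. Its critical point $z=r^i(u_0)$ is non-degenerate and has value $0$. So \eqref{CH} at $t=0$ can be solved for $\rho$, order by order in $\epsilon$.

With this $\varrho$ we solve \eqref{CH} for $t$ near $0$. The vanishing of the $n$ critical values determines the leading term of the unknown, and the coefficient of $\epsilon^{s-1}$ determines its $s$-th term. At each step the rows of the Jacobian at $t=0$ are non-zero multiples of the $\ell(r^i)$, so the Jacobian is invertible. The result solves $W_t=F$ and agrees with $W$ at $t=0$. The two have the same Taylor series in $t$, hence they coincide.
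\end{proof}

For the Burgers datum, \eqref{CH} is the classical formula $W=\epsilon\log\int e^{(xz+tz^2)/\epsilon}d\varrho$.

\section{The classification of viscous systems}\label{s4}

We call two spectral data \emph{equivalent} if they differ by a reparameterization of the discs, a constant invertible linear transformation of $\ell$, and the addition to $b$ of a constant linear combination of the $\ell_j$. In the standard gauge, these operations change $X_b$ only by a linear transformation of $u$.

\begin{theorem}\label{main}
For a strictly hyperbolic viscous system $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has a non-resonant symmetry;
\item $X$ is integrable;
\item $X$ is Miura equivalent to the flow $X_b$ of a spectral datum.
\end{enumerate}
The datum is unique up to equivalence, and any gauge can be used. If $X$ is conservative, the Miura transformation can be chosen with $\Phi_0={\rm Id}$.
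\end{theorem}

In condition 1 neither Riemann invariants nor conservation laws are assumed to exist. Some hypothesis on the symmetry is necessary: the direct product of the Burgers equation with an arbitrary scalar equation has infinitely many symmetries.

\subsection{The general strategy}

We already know that $3\Rightarrow2$ (Theorem \ref{model}) and that $2\Rightarrow1$ (Lemma \ref{nonres}). The implication $1\Rightarrow3$ takes three steps.

\medskip\noindent{\bf Step 1}. We determine when $\Delta^i_J$ and $\tilde\Delta^i_J$ can have a common factor.

\medskip\noindent{\bf Step 2}. We construct a formal datum, and a formal Miura transformation from $X$ to $X_b$.

\medskip\noindent{\bf Step 3}. We show that the datum converges, and that the transformation can be chosen with holomorphic coefficients.

\subsection{Resonances}

\begin{lemma}\label{coprime}
Let $X$ be viscous, let $Y$ satisfy \eqref{N}, and let $m\ge2$. Then $\Delta^i_J$ and $\tilde\Delta^i_J$ are coprime in $\C[[k_1,\dots,k_m]]$, unless $m=2$ and $i$ occurs in $J$. In all cases, $\Delta^i_J$ is not divisible by $k_1+\dots+k_m$.
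\end{lemma}
\begin{proof}
All coefficients are evaluated at $0$. A shift of $Y$ changes $\tilde\Delta$ by a multiple of $\Delta$. So it suffices to find a shift for which the lowest homogeneous parts of $\Delta$ and $\tilde\Delta$ are coprime. Let $K_j$ be the sum of the $k_s$ with $j_s=j$. The linear part of $\Delta$ is $\sum_{j\ne i}(\lambda_i-\lambda_j)K_j$.

Suppose first that $J$ contains two distinct indices $j,l$ other than $i$. Shift so that $\tilde\lambda_i=\tilde\lambda_j=0$. Then $\tilde\lambda_l\ne0$ by \eqref{N}. The linear part of $\tilde\Delta$ is non-zero and does not contain $K_j$, so the two linear parts are independent.

Suppose next that $J$ contains exactly one index $j\ne i$, possibly repeated. Shift so that $\tilde\lambda_i=\tilde\lambda_j=0$. Then $\tilde\mu_i\tilde\mu_j\ne0$ by \eqref{N}. The linear part of $\Delta$ is a non-zero multiple of $K_j$, and $\tilde\Delta$ has no linear part. On $K_j=0$ the quadratic part of $\tilde\Delta$ equals
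\begin{equation}\label{quad}
2\tilde\mu_i\sum_{s<s',\ j_s=j_{s'}=i}k_sk_{s'}\;-\;\tilde\mu_j\sum_{j_s=j}k_s^2 .
\end{equation}
This is non-zero as soon as $i$ or $j$ occurs twice, that is, outside the excluded case.

Suppose finally that $J=(i,\dots,i)$ and $m\ge3$. Shift so that $\tilde\lambda_i=\tilde\mu_i=0$. Then $\tilde\nu_i\ne0$. In terms of the elementary symmetric polynomials $E_s$ of the $k$'s, the lowest parts are $2\mu_iE_2$ and $3\tilde\nu_i(E_1E_2-E_3)$. The quadratic form $E_2$ has rank $m\ge3$, so it is irreducible. It does not divide $E_3$, as one sees by taking for $k_1,k_2,k_3$ the cube roots of unity and setting the other variables to zero.

For the last assertion, restrict $\Delta$ to $k_1+\dots+k_m=0$. If the $j_s$ are not all equal, the linear part of the restriction is non-zero. If they all equal $j$, its quadratic part is $-\mu_j\sum k_s^2\ne0$.
\end{proof}

\subsection{The formal normal form}

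\begin{proposition}\label{formal}
Let $X,Y$ be commuting formal flows. Assume that $X$ is viscous, that all its families are genuinely nonlinear, and that \eqref{N} holds. Then a formal Miura transformation maps $X$ to the flow $X_b$ of a formal datum with $a=z$, in the standard gauge. If $X$ is conservative, the transformation can be chosen of the form $u+\epsilon\d_x(\dots)$.
\end{proposition}
\begin{proof}
The construction of $X_b$ commutes with linear changes of $u$, so we may assume that the variables are adapted. On $\Gamma_i$ set
\[
a=z,\qquad b=\omega_i(0,z),\qquad\tilde b=\tilde\omega_i(0,z),\qquad\ell\cdot du=\theta_i(z)|_{u=0}.
\]
By genuine nonlinearity, $\ell(q_i)\cdot du$ is a non-zero multiple of $du^i$. So $(a,\ell,b)$ is a formal datum, and its eigenvectors $R_i(0)$ can be taken equal to ${\bf e}_i$.

Let $(\hat X,\hat Y)$ be the pair $(X_b,X_{\tilde b})$ written in adapted variables. We have $f(0)=\tilde f(0)=0$. Therefore \eqref{disp} shows that $(\hat X,\hat Y)$ and $(X,Y)$ have the same terms of length $1$. By \eqref{ell}, \eqref{theta} and \eqref{zero},
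\begin{equation}\label{match}
\hat X^i_{ij}(p,0)=X^i_{ij}(p,0)\qquad\text{for all }i,j.
\end{equation}

Suppose that the two pairs agree in all lengths less than $m$, where $m\geq2$. Put $\psi=X^i_J-\hat X^i_J$ and $\tilde\psi=Y^i_J-\hat Y^i_J$. Subtracting the equations \eqref{comm} for the two pairs gives
\begin{equation}\label{cocycle}
\Delta\tilde\psi=\tilde\Delta\psi.
\end{equation}
We claim that $\Delta$ divides $\psi$. The ring of power series is factorial, so this follows from Lemma \ref{coprime}, except when $J$ is $(i,j)$ up to order. In that case $k_2$ divides $\psi$ by \eqref{match}. If $j\ne i$, then $\Delta=k_2(\lambda_i-\lambda_j+\dots)$ is $k_2$ times a unit. If $j=i$, then $\Delta=k_1k_2(2\mu_i+\dots)$, and $\psi$ is symmetric, so $k_1k_2$ divides it. This proves the claim.

Put $Z^i_J=\psi/\Delta$. These series have the permutation symmetry of a symbol, and $\tilde\psi=\tilde\Delta Z^i_J$ by \eqref{cocycle}. By \eqref{act}, the transformation $u\mapsto u+Z$ makes the two pairs agree in length $m$. The composition of these transformations over all $m$ is well defined, since each length is affected by finitely many of them.

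If $X$ is conservative, then $k_1+\dots+k_m$ divides $\psi$. By the last assertion of Lemma \ref{coprime}, it divides $Z^i_J$. So $Z$ is a total derivative, and $X$ remains conservative at the next step.
\end{proof}

\subsection{Convergence of the coefficients}

For $X_0$ in diagonal form $r^i_t=\lambda_ir^i_x$, the operator $\cL=[X_0,\,\cdot\,]$ is given by
\[
(\cL Z)^i=\d_tZ^i-\lambda_i\d_xZ^i-r^i_x\sum_j(\d_j\lambda_i)Z^j,
\]
where $\d_t$ is the derivative along $X_0$. The next lemma extends a scalar argument of Liu and Zhang \cite{LZ}.

\begin{lemma}\label{inverse}
Suppose that $\d_i\lambda_i$ and $\lambda_i-\lambda_j$, $i\neq j$, vanish nowhere on $U$. Let $Z$ be formal and homogeneous of differential degree at least $2$. If $\cL Z$ has coefficients holomorphic on $U$, then so does $Z$.
\end{lemma}
\begin{proof}
In this proof we count only the factors $r^j_{(s)}$ with $s\ge1$, so that symbols are polynomials in the $k_s$ with coefficients depending on $r$. Suppose that every monomial of $Z$ has at least $m$ factors. We show that the terms with exactly $m$ factors are holomorphic. Subtracting them and repeating then proves the lemma.

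The part of $\cL$ that preserves the number of factors multiplies the symbol $Z^i_J$ by $\sum_s(\lambda_{j_s}-\lambda_i)k_s$. If $J\ne(i,\dots,i)$, this linear form has a nowhere vanishing coefficient. Polynomial division shows that $Z^i_J$ is holomorphic, and we subtract these terms.

Now the part $V^i$ of $Z^i$ with $m$ factors contains only derivatives of $r^i$. Consider the terms of $(\cL Z)^i$ with $m+1$ factors, all of them derivatives of $r=r^i$. By the formula for $\cL$, they add up to $(\d_i\lambda_i)\Lambda V^i$, where
\[
\Lambda=\sum_{s\ge1}\left(\d_x^s(rr_x)-rr_{(s+1)}\right)\f{\d}{\d r_{(s)}}-r_x .
\]
The operator $\Lambda$ has a constant matrix in the basis of monomials, so it suffices to show that it is injective in degrees $\ge2$. It maps $\prod r_{(s)}^{m_s}$ to
\[
\Big(m_1+\sum_{s\ge2}(s+1)m_s-1\Big)\,r_x\prod r_{(s)}^{m_s}
\]
plus monomials in which the exponent of $r_x$ is $m_1$. The bracket is positive in degrees $\ge2$. Injectivity follows by looking at the highest power of $r_x$.
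\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume condition 1. By Lemma \ref{nonres} and Proposition \ref{formal}, a formal transformation $\Phi$ maps $X$ to a formal flow $X_b$. If $X$ is conservative, then $\Phi_0={\rm Id}$.

\emph{The leading term and the datum.} The forms $\theta^0_i,\theta^1_i$ of $X$ are holomorphic, so the second equation in \eqref{conn} defines a holomorphic connection on $U$. The components of $d\Phi_0$ are parallel for it. A formal solution of a holomorphic linear Pfaffian system converges, so $\Phi_0$ converges. We use it as a system of coordinates.

Now $X$ and $X_b$ have the same limit $\epsilon=0$ and the same forms $\theta_i^0$. Hence $f$ and $\ell(r^i(u))$ converge. So do $r^i=a(r^i)=\ell(r^i)\cdot u$ and $b(r^i)=\ell(r^i)\cdot f$. As $dr^i\ne0$, the series $\ell(z)$ and $b(z)$ converge. Thus $X_b$ has holomorphic coefficients.

\emph{The term of order $\epsilon$.} Write both flows and $\Phi$ in the coordinates $r^i$. At order $\epsilon^s$, the condition that $\Phi$ maps $X$ to $X_b$ expresses $\cL\Phi_s$ as a polynomial in the coefficients of $X,X_b,\Phi_1,\dots,\Phi_{s-1}$ and their derivatives. In particular $\cL\Phi_1$ is holomorphic.

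Write $\Phi_1^i=\sum_j\zeta^i_jr^j_x$ and $\zeta_i=\zeta^i_i$. The coefficient of $r^j_{xx}$ in $(\cL\Phi_1)^i$ is $(\lambda_j-\lambda_i)\zeta^i_j$, so $\zeta^i_j$ converges for $j\ne i$. The coefficient of $r^i_xr^j_x$ then shows that the functions $g_{ij}$ of \eqref{closed} converge. By \eqref{closed} and the Poincar\'e lemma,
\[
\sum_i\zeta_i\,\d_iu\,dr^i=d\phi+\text{a holomorphic form},
\]
where $\phi$ is a formal vector function. Since $\ell(r^i)\cdot\d_ju=0$, the series $\d_j(\ell(r^i)\cdot\phi)$ converges for all $j\ne i$. Let $b^*|_{\Gamma_i}$ be the restriction of $\ell(r^i)\cdot\phi$ to the $r^i$-axis. Then $\ell(r^i)\cdot\phi-b^*(r^i)$ converges. In other words, $\phi$ differs by a holomorphic function from the flux of the formal datum $(a,\ell,b^*)$.

It follows that $\Phi_1$ differs from the leading term of $X_{b^*}$ by a holomorphic flow. The formal Miura transformation $\exp(-\epsilon X_{b^*})$ preserves $X_b$, by Theorem \ref{model}. After composing $\Phi$ with it, $\Phi_1$ is holomorphic.

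\emph{The higher terms.} Shrink $U$ for the last time, so that $X$, $X_b$, $\Phi_1$ are holomorphic on $U$ and Lemma \ref{inverse} applies. By induction on $s\ge2$, the coefficients of $\cL\Phi_s$, and hence those of $\Phi_s$, are holomorphic on $U$. This proves condition 3 in the standard gauge.

\emph{Uniqueness.} A Miura transformation between two viscous flows of the form $X_b$, in any gauges, preserves the connection in \eqref{conn}. So its leading term is linear, and we may assume that it is the identity. The two fluxes $f$ then differ by a constant, which we absorb in $b$. The formula
\[
(a,\ell,b)(r^i)=\big(\ell(r^i)\cdot u,\ \ell(r^i),\ \ell(r^i)\cdot f\big),\qquad\ell(r^i)\cdot du=\theta^0_i,
\]
shows that the data agree up to reparameterization. Finally, a viscous flow $X_b$ in any gauge is integrable and conservative. By what we have proved, it is equivalent, with $\Phi_0={\rm Id}$, to a flow in the standard gauge, and the datum of that flow is the same.
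\end{proof}

\subsection{Systems of conservation laws}

\begin{theorem}\label{temple}
A strictly hyperbolic system $u_t=f(u)_x$ has a conservative, integrable, viscous deformation if and only if it is of Temple class and all its families are genuinely nonlinear. In that case fix a datum $(a,\ell,b)$ for $f$. The viscosities of any such deformation have the form
\[
\mu_i=\gamma_i(r^i)\,\f{R_i(\lambda_i)}{2\,\ell(r^i)\cdot R_i}.
\]
The functions $\gamma_1,\dots,\gamma_n$ give a bijection between these deformations, modulo Miura transformations with $\Phi_0={\rm Id}$, and $n$-tuples of germs of non-vanishing functions of one variable.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, such a deformation is equivalent, with $\Phi_0={\rm Id}$, to the flow of some datum for $f$. So the system is of Temple class, and it is genuinely nonlinear by \eqref{visc}. Up to reparameterization, the data for $f$ are $(a,\ell,b)/\gamma$, where $\gamma$ is any non-vanishing function on $\Gamma$. By Theorem \ref{model} and \eqref{visc}, each of them gives an integrable viscous deformation with the stated viscosities, where $\gamma_i=\gamma|_{\Gamma_i}$. Different choices of $\gamma$ are inequivalent because the $\mu_i$ are invariant.
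\end{proof}

For $n=1$, $f=u^2$ and $\ell=1$, the function $\gamma$ is the viscous central invariant, and the theorem reduces to the classification conjectured in \cite{ALM}.

For $n\ge2$ the theorem confirms that integrable viscous systems are rare. Temple systems depend on finitely many functions of one variable, whereas semi-Hamiltonian systems depend on $n(n-1)$ functions of two variables. For instance, the equations of isentropic gas dynamics, $u_t=v_x$, $v_t=P(u)_x$ with $P'P''\ne0$, have the Riemann invariants $v\pm\int\sqrt{P'}\,du$, whose level curves are not straight. No viscous regularization of them in conservation form is integrable, whatever higher order terms are added.

\section{Truncated systems}\label{s5}

\subsection{The criterion}

\begin{definition}
A datum is \emph{rational of order $N$} if its discs can be divided into blocks with the following property. The $d$ discs of a block can be identified with disjoint discs of a single $z$-plane, on which
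\[
a=\f{P_0}{Q},\qquad\ell_j=\f{P_j}{Q},\qquad b=\f{P}{Q^N}.
\]
Here $Q,P_0,\dots,P_n$ are polynomials of degree at most $d$, $P$ is a polynomial of degree at most $Nd$, and $Q$ has no zeros on the discs. The number $d$ and the polynomials depend on the block.
\end{definition}

The conditions at the $q_i$ imply that $P_0,\dots,P_n$ span all polynomials of degree at most $d$. So $(a,\ell)$ maps each block into a rational normal curve of degree $d$, and on this curve $b$ is a polynomial of degree at most $N$ in $(a,\ell)$.

\begin{theorem}\label{trunc}
Let $X$ be an integrable viscous system and let $N\ge2$. The following are equivalent:
\begin{enumerate}
\item $X$ is Miura equivalent to a system containing no derivatives of order greater than $N$;
\item the spectral datum of $X$ is rational of order $N$;
\item $X$ is Miura equivalent to a system of conservation laws whose flux is a polynomial in $\epsilon$ of degree less than $N$.
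\end{enumerate}
\end{theorem}
\begin{proof}
The implication $3\Rightarrow1$ is clear.

\medskip\noindent$2\Rightarrow3$. Let $H$ consist of the functions that are given on each block by a polynomial of degree less than $d$, and complete it to a gauge. Let $\cB_s\subset\cB$ consist of the elements that are given on each block by $V/Q^s$, with $V\in\cA[z]$ of degree less than $(s+1)d$. These modules increase with $s$, they are stable under $\d_x$, and $\cB_0=H\otimes\cA$.

On a block, $Q\kappa$ is a polynomial of degree at most $d$ with the $d$ simple zeros $r^i$. It therefore divides $V-Q^s\pi(V/Q^s)$, and the quotient has degree less than $sd$. This means that $\delta\cB_s\subset\cB_{s-1}$ for $s\ge1$.

Since $\sigma$ is constant, $\d_x\xi_0$ vanishes on $\cB_0$. By \eqref{rec} and induction, $\xi_s$ vanishes on $\cB_s$ for every $s\ge1$. Now $h\ell_j\in\cB_1$ and $hb\in\cB_N$, so \eqref{flux} becomes
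\[
\langle h,F\rangle=\sum_{s=0}^{N-1}\epsilon^s\xi_s(hb).
\]
By Theorem \ref{main}, $X$ is Miura equivalent to the flow $\d_xF$.

\medskip\noindent$1\Rightarrow2$. Changes of coordinates preserve the order. So we may assume that $X$ has order at most $N$ and the same dispersion relations as $X_b$. We also normalize $f(0)=0$. The function
\[
\chi(u;p,\omega)=\det\big(\omega-pM(u,p)\big)
\]
is a polynomial in $(p,\omega)$, monic of degree $n$ in $\omega$. By \eqref{disp}, and by differentiation along $R_j$, on $\Gamma\times U$ we have
\begin{equation}\label{chi}
\chi=0,\qquad(\chi_p+\lambda_j\chi_\omega)\;\ell\cdot R_j=R_j(\chi)\qquad\text{at }(p,\omega)=(\kappa,\beta).
\end{equation}
On $\Gamma_i$ the factor in brackets equals $\chi_\omega\,(\lambda_j-\d_p\omega_i)$. For each $u$ it is not identically zero in $z$, because the roots $\omega_i$ are distinct and $\mu_i\ne0$.

Let $C$ be the smooth compact model, possibly disconnected, of the reduced plane curve $\chi(0;p,\omega)=0$. The function $p$ is non-constant on each component and has total degree $n$. Its $n$ zeros are simple and correspond to the branches $\omega_i(0,p)$. The map $(a,b)$ identifies $\Gamma$ with a neighbourhood of these zeros. So $\Gamma$ meets every component, and we write $a,b$ for $p,\omega$ on all of $C$. Equation \eqref{chi} at $u=0$ extends $\ell$ to a meromorphic function on $C$. By analytic continuation, \eqref{chi} then holds on $C$ for every $u\in U$.

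Fix $u$. Outside a finite subset of $C$, the values of $(\kappa,\beta)$ determine $\ell$ by \eqref{chi}. They therefore determine $a=\kappa+\ell\cdot u$ and $b=\beta+\ell\cdot f$, and hence the point of $C$. For each value of $\kappa$, the equation $\chi=0$ allows at most $n$ values of $\beta$. We conclude that
\[
\deg(a-\ell\cdot u)\le n=\deg a\qquad\text{for all }u\in U.
\]
For generic $u$, the polar divisor of $a-\ell\cdot u$ is the maximum of the polar divisors of $a,\ell_1,\dots,\ell_n$. So the poles of each $\ell_j$ are bounded by those of $a$.

Take a component of $C$ containing $d$ of the points $q_i$, and let $D$ be the polar divisor of $a$ on it. Then $\deg D=d$. Write $L(D)$ for the space of meromorphic functions with poles bounded by $D$. The function $a$ vanishes at the $q_i$, and the vectors $\ell(q_i)$ are independent. Hence $a,\ell_1,\dots,\ell_n$ span a subspace of $L(D)$ of dimension at least $d+1$. Removing $d-1$ points from $D$, we find a non-constant function with a single simple pole. The component is therefore rational.

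Choose a coordinate $z$ on it that is finite at the $q_i$, and let $Q$ be a polynomial whose zeros form the finite part of $D$. Then $L(sD)=\{V/Q^s:\deg V\le sd\}$. Finally, $b$ is an eigenvalue of $aM(0,a)$, which is a matrix polynomial of degree at most $N$ in $a$. So $|b|\le{\rm const}\,(1+|a|)^N$, and $b\in L(ND)$. The components of $C$ give the required blocks.
\end{proof}

\begin{corollary}
Every integrable viscous system of finite order is Miura equivalent to a member of an infinite commuting hierarchy of truncated conservation laws that contains a strictly hyperbolic viscous system of second order.
\end{corollary}
\begin{proof}
In the gauge used above, every polynomial $\tilde b$ in $(a,\ell)$ gives a truncated flow. For $\tilde b=a^2+a\,\ell\cdot v$ the flow has order two, and \eqref{disp} gives $\tilde\lambda_i(0)=\ell(q_i)\cdot v$ and $\tilde\mu_i(0)=1+O(v)$. Take $v\in\C^n$ small and generic.
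\end{proof}

\begin{remark}
For these truncated systems the Cole--Hopf formula is exact at fixed $\epsilon\ne0$. Let $\varrho$ be any complex measure with compact support in the $z$-planes of the blocks, away from the zeros of $Q$. Let $W$ be a smooth solution of
\[
\int h\,e^{(xa+tb-\ell\cdot W)/\epsilon}\,d\varrho=\sigma(h),\qquad h\in H,
\]
with $W_x\in U$. Then $W_t=F$. The first paragraph of the proof of Proposition \ref{CHprop} applies without change, because the recursion terminates on each $\cB_s$.
\end{remark}

\subsection{Examples}

In both examples there is a single block, and the base point is a generic value of $u$.

\subsubsection{One pole}
Take $\kappa=z^2-uz-v$, $H={\rm span}(1,z)$, $\sigma(1)=0$ and $\sigma(z)=1$. By \eqref{xi}, the moments $m_s=\xi(z^s)$ satisfy $m_{s+2}=um_{s+1}+vm_s+\epsilon\d_xm_s$. The flux of $b=z^s$ is $(m_s,\,m_{s+1}-um_s)$. For $s=3$ and $s=4$ we obtain
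\begin{align*}
u_t&=\d_x(u^2+v),&u_\tau&=\d_x(u^3+2uv+\epsilon u_x),\\
v_t&=\d_x(uv+\epsilon u_x),&v_\tau&=\d_x\big(u^2v+v^2+\epsilon(2uu_x+v_x)\big).
\end{align*}
Up to signs, this is the hierarchy found in \cite{MAS}. Its linearization is due to Adler; see \cite{HSS}.

\subsubsection{Distinct poles}
Take $a=1$ and $\ell_j=(z-y_j)^{-1}$, with distinct constants $y_1,\dots,y_n$. Let $H={\rm span}(\ell_1,\dots,\ell_n)$ and $\sigma(\ell_j)=1$. The identity $\ell_i-\ell_j=(y_i-y_j)\ell_i\ell_j$ and \eqref{xi} give, for $j\ne i$,
\[
\xi(\ell_i\ell_j)=0,\qquad\xi(\ell_i^2)=\f1{u^i},\qquad\xi(\ell_i^2\ell_j)=\f1{(y_i-y_j)u^i},\qquad\xi(\ell_i^2\kappa)=\epsilon\d_x\f1{u^i}.
\]
For $b=\sum b_j\ell_j^2$ with constant $b_j$, equation \eqref{flux} yields
\[
u^i_t=\d_x\left[b_i\left(\f1{u^i}+\epsilon\f{u^i_x}{(u^i)^2}\right)-\sum_{j\ne i}\f1{y_i-y_j}\left(b_i\f{u^j}{u^i}+b_j\f{u^i}{u^j}\right)\right],\qquad i=1,\dots,n.
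\]
These coupled systems commute for all choices of the $b_j$. They are parabolic when $\epsilon$ and the $b_j$ are positive.

\section{The cases of $B_2$ and $I_2(m)$}\label{s6}

In the examples of \cite{AL} at most one of the two families is viscous. The method still gives necessary conditions in this situation.

\begin{proposition}\label{one}
Let $X$ be a strictly hyperbolic integrable system of conservation laws, and suppose that $\mu_j(0)\ne0$ for one index $j$. Then near $0$ the $j$-th rarefaction curves are straight lines, and
\begin{equation}\label{obs}
\nu_j=\f{2\mu_j\mu_j'}{\lambda_j'}-\f43\,\f{\mu_j^2\lambda_j''}{(\lambda_j')^2},
\end{equation}
where a prime is the derivative with respect to an affine parameter on these lines.
\end{proposition}
\begin{proof}
By Lemma \ref{nonres}, the $j$-th family is genuinely nonlinear. Choose $Y$ with $\tilde\lambda_i=\lambda_i^2$ on the $i$-th rarefaction curve, for all $i$. Part 1 of that lemma gives two facts at the base point:
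\begin{itemize}
\item for $i\ne j$, the shift with $\tilde\lambda_i=\tilde\lambda_j=0$ has $\tilde\mu_j\ne0$;
\item the shift with $\tilde\lambda_j=\tilde\mu_j=0$ has $\tilde\nu_j\ne0$.
\end{itemize}
These are open conditions, and we use nothing else about $Y$. So it suffices to treat the rarefaction curve through $0$.

Use adapted variables, and let $i\ne j$ and $J=(j,\dots,j)$. By \eqref{quad} and the first fact, $\Delta^i_J$ and $\tilde\Delta^i_J$ are coprime. Since $\mu_j\neq0$, the sum $k_1+\dots+k_m$ does not divide $\Delta^i_J$.

Suppose that in lengths less than $m$ the components $X^i,Y^i$ with $i\neq j$ lie in the differential ideal generated by the $u^i$ with $i\ne j$. This property is preserved by brackets, so the right-hand side of \eqref{comm} vanishes for our $i$ and $J$. As in Proposition \ref{formal}, a transformation $u+\epsilon\d_x(\dots)$ removes $X^i_J$ and $Y^i_J$.

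By induction, after a formal transformation with $\Phi_0={\rm Id}$, both flows preserve the $u^j$-axis. On this axis ${\bf e}_j$ is an eigenvector of $M$, and in particular of $A$. So the axis is the rarefaction curve.

The restrictions of $X$ and $Y$ to the axis are commuting scalar flows with dispersion relations $\omega_j$ and $\tilde\omega_j$, and the first one is conservative. They satisfy \eqref{N} by the second fact. By Proposition \ref{formal} with $n=1$, equation \eqref{conn} holds in the coordinate $u^j$. Dropping the index, it reads
\[
(\theta^0)'=\theta^0\theta^1,\qquad\theta^0=\f{\lambda'}{2\mu},\qquad\theta^1=\f{\mu'}{2\mu}-\f{3\nu\lambda'}{4\mu^2}.
\]
Solving for $\nu$ gives \eqref{obs}.
\end{proof}

For the family associated with $B_2$, the rarefaction curves are the level curves of the Riemann invariants $v-(c+1)u^2$ and $v-(c+\f12)u^2$. One of the two families is straight exactly when $c=-1$ or $c=-\f12$. For the dihedral groups the Riemann invariants are $v-(c\pm2)u^m$, in the notation of \cite[Section 5]{AL}, and the condition is $c=\pm2$. These are precisely the values at which non-trivial first order deformations were found in \cite{AL}.

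For $B_2$ with $c=-1$ or $c=-\f12$, the second order deformations of \cite{AL} depend on three functions $F_1,F_2,F_3$ of one variable. According to \cite[Section 4.5]{AL}, the viscous family has
\[
\lambda=v\pm u^2,\qquad\mu=uF_1,\qquad\nu=\pm\left(u^2F_2+\tfrac13F_1^2\right).
\]
Here the upper sign refers to $c=-1$, and $F_1,F_2$ are evaluated at $v\pm\f12u^2$. The rarefaction curves of this family are the lines $v={\rm const}$. Writing a dot for the derivative of $F_1$, the right-hand side of \eqref{obs} equals $u^2F_1\dot F_1\pm\f13F_1^2$. The term $\pm\f13F_1^2$ agrees with the computation of \cite{AL}, and the remaining term gives a new condition.

\begin{corollary}
Suppose that $F_1\ne0$. A second order deformation of the $B_2$ hierarchy can extend to an integrable system of conservation laws only if $F_2=F_1\dot F_1$ in the case $c=-1$, and only if $F_2=-F_1\dot F_1$ in the case $c=-\f12$.
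\end{corollary}

\section{Conclusions}\label{s7}

Integrable viscous systems with $n$ components are classified by $n$ curves $(a,\ell,b)$. The projections of these curves to projective space give the limit $\epsilon=0$, which is a Temple system. The lifts give the viscosities, and Laplace integrals along the curves give the solutions. The systems of finite order correspond to rational normal curves. For viscous systems this settles the questions of \cite{AL} on existence to all orders, completeness of the Miura invariants, and truncation.

The classification is local in $u$, and the Miura transformations are power series in $\epsilon$ whose convergence is not claimed. We have not treated the following questions.
\begin{itemize}
\item Systems in which only some families are viscous. For them we have proved necessary conditions only.
\item Points where strict hyperbolicity fails. The first example of Section \ref{s5} remains regular where its Riemann invariants collide, which suggests allowing more general curves $\Gamma$.
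\item The behaviour near a gradient catastrophe. There the saddle point in one of the integrals \eqref{CH} degenerates, and one expects the Pearcey integral to appear, as it does in the scalar case \cite{ALM}.
\end{itemize}

\end{document}
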